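# A short proof of the embedding theorem for unitary connections on Bratteli diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Ghosh, Ghosh and Jones proved that their 2-category $\mathbf{UC}^{\rm tr}$ of unitary connections admits a W\* 2-functor to von Neumann algebras and bimodules that is fully faithful on 2-cells. We give a short, self-contained proof. A 2-cell is the same thing as a bounded invariant sesquilinear form, so full faithfulness follows from the Riesz representation theorem. One trace inequality gives normality of the left action and compatibility with Connes fusion. The proof also shows that the lower bound in the definition of a 1-cell is unnecessary.

## 1. Introduction

### Previous work

Connections were introduced by Ocneanu [O], and Asaeda and Haagerup [AH] used them to construct bimodules. Izumi [I] described relative commutants arising from subfactors by harmonic elements of a noncommutative Markov operator; see also [NY]. Chen, Hernández Palomares and Jones [CHJ] studied inductive limit bimodules over AF-algebras.

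Das, Ghosh, Ghosh and Jones [DGGJ, Theorem 1.1] treated arbitrary tracial Bratteli diagrams. They constructed a W\* 2-functor
$$\mathcal{PB}:\mathbf{UC}^{\rm tr}\to\mathbf{vNAlg}$$
that is fully faithful on 2-cells. Their proof, in §§3 and 5 of that paper, is the only one I know. It also establishes that the compositions of 2-cells in $\mathbf{UC}^{\rm tr}$ exist. We prove all of this, for the same functor.

### What is new

The original proof extends each level-$k$ natural transformation to an operator on the whole limit bimodule, and then studies these operators and their limits. We never form such extensions. We regard a level-$k$ transformation as a sesquilinear form on the level-$k$ spaces. The equations defining a 2-cell say exactly that these forms restrict to one another.

This replaces the main analytic arguments as follows.

| Task | In [DGGJ] | Here |
|---|---|---|
| Normality of the actions | A projective module model, an auxiliary tower generating the commutant, and a central Radon–Nikodym derivative found by weak compactness (5.2, 5.4) | The estimates (8) and (9) |
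| 2-cells are intertwiners | Extension operators, a diagrammatic formula for projections, a strong convergence argument and a converse construction (3.7, 3.8, 5.3, 5.6–5.9) | Two finite-dimensional lemmas and the Riesz theorem |
| Horizontal composition | Ultraweak approximation of operator-valued inner products and a diagrammatic trace computation (5.12) | The triangle inequality |

We also weaken the hypotheses on 1-cells: only one of the two weight bounds is used, and their functors need not be bi-faithful.

The algebras, the bimodules and the multiplication map (14) are those of [DGGJ]. Lemma 1 is elementary Morita theory, and Lemmas 1 and 2 have counterparts in [DGGJ, 3.8 and 5.6(a)]. Both are proved in full below. We assume only basic von Neumann algebra theory and the definition of $\mathbf{vNAlg}$.

## 2. Definitions and statement

### Traces

The categories $\mathcal M,\mathcal N,\dots$ are semisimple C\*-categories with finitely many simple objects up to isomorphism. Functors are linear and preserve $*$. We write $\operatorname{Nat}(F,G)$ for the finite-dimensional space of natural transformations, with its C\*-norm.

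A *weight* $\mu$ assigns a number $\mu_v\ge0$ to each class of simple objects $v$. There is a unique family of linear functionals $\operatorname{Tr}_\mu$ on the endomorphism algebras with $\operatorname{Tr}_\mu(fg)=\operatorname{Tr}_\mu(gf)$ and $\operatorname{Tr}_\mu(1_v)=\mu_v$. It is the sum over $v$ of $\mu_v$ times the matrix trace on the $v$-block.

For $F:\mathcal M\to\mathcal N$ and a weight $\nu$ on $\mathcal N$, put $(F^t\nu)_v=\sum_w\dim\mathcal N(w,Fv)\,\nu_w$. By uniqueness,
$$\operatorname{Tr}_\nu(F(f))=\operatorname{Tr}_{F^t\nu}(f).\tag{1}$$

### The source $\mathbf{UC}^{\rm tr}$

These are the definitions of [DGGJ, §4], written without diagrams.

A **0-cell** $\Gamma$ consists of categories $\mathcal M_k$ $(k\ge0)$, strictly positive weights $\mu^k$, and bi-faithful functors $\Gamma_k:\mathcal M_{k-1}\to\mathcal M_k$, such that $\Gamma_k^t\mu^k=\mu^{k-1}$ and $\sum_v\mu^0_v=1$. *Bi-faithful* means that the multiplicity matrix has no zero row or column. Further 0-cells are written $\Delta=(\mathcal N_k,\nu^k,\Delta_k)$ and $\Sigma=(\mathcal Q_k,\pi^k,\Sigma_k)$.

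A **1-cell** $\Lambda:\Gamma\to\Delta$ consists of bi-faithful functors $\Lambda_k:\mathcal M_k\to\mathcal N_k$ and unitaries
$$W^\Lambda_x:\Delta_k\Lambda_{k-1}x\to\Lambda_k\Gamma_kx,$$
natural in $x\in\mathcal M_{k-1}$. It is required that, for some $\varepsilon,c>0$ and all $k$,
$$\varepsilon\mu^k\le\Lambda_k^t\nu^k\le c\,\mu^k.\tag{2}$$
The composite with $\Omega:\Delta\to\Sigma$ has functors $\Omega_k\Lambda_k$ and connection
$$W^{\Omega\Lambda}_x=\Omega_k(W^\Lambda_x)\,W^\Omega_{\Lambda_{k-1}x}.$$
Each inequality in (2) separately passes to composites, because the constants multiply. Composition is strictly associative. Its units are the identity functors with $W=1$.

Next we define the loop operator. Let $\bar\Delta_k$ be an adjoint of $\Delta_k$. The tracial solution of the conjugate equations used in [DGGJ] provides a natural transformation $\rho:\mathrm{id}\to\bar\Delta_k\Delta_k$. For $f:\Delta_kx\to\Delta_ky$, put
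$$E_k(f)=\rho_y^*\,\bar\Delta_k(f)\,\rho_x:x\to y.$$
The defining normalization of this solution is
$$E_k(\sigma_1\sigma_2^*)=\frac{\nu^k_w}{\nu^{k-1}_v}\,\langle\sigma_1,\sigma_2\rangle\,1_v,\tag{3}$$
for simple $v,w$ and $\sigma_1,\sigma_2:w\to\Delta_kv$, where $\sigma_2^*\sigma_1=\langle\sigma_1,\sigma_2\rangle1_w$. For 1-cells $\Lambda,\Lambda':\Gamma\to\Delta$, the **loop operator** is
$$S_k:\operatorname{Nat}(\Lambda_k,\Lambda'_k)\to\operatorname{Nat}(\Lambda_{k-1},\Lambda'_{k-1}),\qquad (S_k\eta)_x=E_k\big((W^{\Lambda'}_x)^*\,\eta_{\Gamma_kx}\,W^\Lambda_x\big).$$

A **2-cell** $\eta:\Lambda\Rightarrow\Lambda'$ is a sequence $\eta^k\in\operatorname{Nat}(\Lambda_k,\Lambda'_k)$ such that
$$S_k\eta^k=\eta^{k-1}\quad(k\ge1),\qquad \|\eta\|:=\sup_k\|\eta^k\|<\infty.$$
Linear combinations and adjoints are taken termwise.

For any sequence $z^l\in\operatorname{Nat}(\Lambda_l,\Lambda'_l)$, let $[z^l]$ denote the sequence whose $k$th term is $\lim_{l\to\infty}S_{k+1}\cdots S_l\,z^l$, if these limits exist. The vertical composite of $\eta$ with $\theta:\Lambda'\Rightarrow\Lambda''$, and its horizontal composite with $\kappa:\Omega\Rightarrow\Omega'$, are
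$$\theta\circ\eta=[\theta^l\eta^l],\qquad \kappa\boxtimes\eta=[\Omega'_l(\eta^l)\,\kappa^l_{\Lambda_l}].\tag{4}$$

### The target $\mathbf{vNAlg}$

This consists of von Neumann algebras, Hilbert bimodules with normal actions, and bounded intertwiners. We regard an $A$–$B$ bimodule as a 1-cell $A\to B$. With the opposite convention, as in [DGGJ], the functor reverses 1-cells.

We recall Connes fusion over an algebra $B$ with a faithful normal tracial state [AP, §13.2]. A vector $\xi$ in a right $B$-module $H$ is *bounded* if $b\mapsto\xi b$ extends to a bounded operator $L_\xi:L^2(B)\to H$. For bounded $\xi,\xi'$ one has $L_{\xi'}^*L_\xi\in B$. The space $H\otimes_BK$ is the separated completion of the span of the tensors $\xi\otimes\zeta$, with $\xi$ bounded and $\zeta\in K$, for
$$\langle\xi\otimes\zeta,\xi'\otimes\zeta'\rangle=\langle(L_{\xi'}^*L_\xi)\cdot\zeta,\zeta'\rangle.\tag{5}$$
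Intertwiners act by $(T\otimes R)(\xi\otimes\zeta)=T\xi\otimes R\zeta$, and $\|T\otimes R\|\le\|T\|\|R\|$. The associator rebrackets tensors of bounded vectors. The unitors are given by the module actions.

This makes $\mathbf{vNAlg}$ a *W\* 2-category* [B, CHJP]: a C\* 2-category whose hom-categories are W\*-categories and whose horizontal composition is separately normal. A *W\* 2-functor* is linear, $*$-preserving and normal on 2-cells, and has unitary coherence maps.

**Theorem.** *The limits in (4) exist and make $\mathbf{UC}^{\rm tr}$ a W\* 2-category. There is a W\* 2-functor $\mathcal{PB}:\mathbf{UC}^{\rm tr}\to\mathbf{vNAlg}$ that sends 0-cells to hyperfinite tracial von Neumann algebras and is an isometric bijection on every space of 2-cells.*

*The same holds if the lower bound in (2) and the bi-faithfulness of the $\Lambda_k$ are omitted from the definition of a 1-cell.*

## 3. Proof

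Call an object $m$ a *generator* if it contains every simple object. Decomposing any object $x$ into simples then gives finitely many morphisms
$$s_i:m\to x\quad\text{with}\quad\sum_is_is_i^*=1_x.\tag{6}$$
We write $\|\cdot\|$ for C\*-norms and operator norms, and $\|\cdot\|_2$ for Hilbert space norms.

### Step 1. Algebras and bimodules

Given $\Gamma$, let $m_0$ be the direct sum of one simple object from each class in $\mathcal M_0$. Put
$$m_k=\Gamma_km_{k-1},\qquad A_k=\operatorname{End}(m_k).$$
Since the $\Gamma_k$ are bi-faithful, each $m_k$ is a generator and $\Gamma_k$ embeds $A_{k-1}$ in $A_k$. By (1), the traces $\operatorname{Tr}_{\mu^k}$ define a faithful tracial state $\tau$ on $A_\infty=\bigcup_kA_k$. Let $\mathcal{PB}(\Gamma)=A$ be the weak closure of $A_\infty$ in the GNS representation. It is hyperfinite and tracial. In the same way, $\Delta$ gives $n_k,B_k,B$, and $\Sigma$ gives an algebra $C$.

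Given $\Lambda:\Gamma\to\Delta$, define finite-dimensional Hilbert $A_k$–$B_k$ bimodules
$$H_k=\mathcal N_k(n_k,\Lambda_km_k),\qquad a\cdot\xi\cdot b=\Lambda_k(a)\,\xi\,b,\qquad\langle\xi,\xi'\rangle=\operatorname{Tr}_{\nu^k}(\xi'^*\xi).$$
Define $\iota:H_{k-1}\to H_k$ by $\iota\xi=W^\Lambda_{m_{k-1}}\Delta_k(\xi)$. Unitarity and naturality of $W^\Lambda$ give
$$(\iota\xi')^*(\iota\xi)=\Delta_k(\xi'^*\xi),\qquad\iota(a\cdot\xi\cdot b)=\Gamma_k(a)\cdot\iota\xi\cdot\Delta_k(b).\tag{7}$$
So $\iota$ preserves the inner product, the C\*-norm and the actions, and we treat it as an inclusion.

Let $H$ be the Hilbert space completion of $H_\infty=\bigcup_kH_k$. Let $p_k$ be the orthogonal projection onto $H_k$, so that $p_k\to1$ strongly.

For $a\in A_k$, $\xi\in H_k$ and $b\in B_k$, the usual trace estimates give
$$\|a\cdot\xi\cdot b\|_2\le\|a\|\,\|\xi\|_2\,\|b\|,\qquad\|\xi\cdot b\|_2\le\|\xi\|\,\|b\|_2.\tag{8}$$
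By (1) and the upper bound in (2), $\operatorname{Tr}_{\nu^k}(\Lambda_k(aa^*))\le c\,\tau(aa^*)$. Since $\xi\xi^*\le\|\xi\|^2$, this gives the key inequality
$$\|a\cdot\xi\|_2\le\sqrt c\;\|a\|_2\,\|\xi\|.\tag{9}$$

Now let $a\in A$. By Kaplansky's density theorem there is a norm-bounded sequence $a_i\in A_\infty$ with $\|a_i-a\|_2\to0$. The operators $a_i$ on $H$ are uniformly bounded by (8). By (9) they converge on $H_\infty$, hence strongly, to an operator depending only on $a$.

Bounded $\|\cdot\|_2$-convergence respects sums, products and adjoints. We therefore obtain a unital $*$-representation of $A$, and (9) holds for all $a\in A$ and $\xi\in H_\infty$. The representation is normal by (9), since $a_\alpha\downarrow0$ implies $\|a_\alpha\|_2\to0$.

The same argument with the second inequality in (8) gives a normal right action of $B$. The two actions commute, being strong limits of commuting operators. Put $\mathcal{PB}(\Lambda)={}_AH_B$.

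### Step 2. Full faithfulness

Let $\Lambda,\Lambda':\Gamma\to\Delta$ have bimodules $H,H'$. An element $\eta\in\operatorname{Nat}(\Lambda_k,\Lambda'_k)$ acts as a map $H_k\to H'_k$ by $\eta\cdot\xi=\eta_{m_k}\xi$. This action respects products and adjoints.

**Lemma 1.** *The action identifies $\operatorname{Nat}(\Lambda_k,\Lambda'_k)$ isometrically with the space of $A_k$–$B_k$ bimodule maps $H_k\to H'_k$.*

*Proof.* We drop the index $k$ from $\Lambda,\Lambda'$ and $m$. By naturality, each $\eta$ acts as a bimodule map.

Conversely, let $t$ be a bimodule map. By (6), choose $s_i\in H_k$ with $\sum s_is_i^*=1_{\Lambda m}$, and put $\gamma=\sum t(s_i)s_i^*$. For $\xi\in H_k$ we have $s_i^*\xi\in B_k$, so $\gamma\xi=t(\xi)$. A morphism out of $\Lambda m$ is determined by its composites with the $s_i$. Hence $\gamma$ is the only morphism inducing $t$, and left linearity of $t$ gives
$$\gamma\Lambda(a)=\Lambda'(a)\gamma\qquad(a\in A_k).$$

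For an object $x$, choose $r_i:m\to x$ as in (6), and put $\eta_x=\sum\Lambda'(r_i)\,\gamma\,\Lambda(r_i^*)$. For every $r:m\to x$ we have $r_i^*r\in A_k$, so
$$\eta_x\Lambda(r)=\Lambda'(r)\gamma.$$
This property determines $\eta_x$, and it gives $\eta_m=\gamma$. It also gives naturality: for $f:x\to y$, the morphisms $\eta_y\Lambda(f)$ and $\Lambda'(f)\eta_x$ have the same composite $\Lambda'(fr)\gamma$ with every $\Lambda(r)$. Any natural transformation with component $\gamma$ at $m$ has the displayed property, so $\eta$ is unique.

Finally, an injective $*$-homomorphism of C\*-algebras is isometric. Applying this to $\eta^*\eta\in\operatorname{Nat}(\Lambda,\Lambda)$ shows that the identification is isometric. ∎

The next lemma says that the loop operator is restriction of sesquilinear forms.

**Lemma 2.** *For $\eta\in\operatorname{Nat}(\Lambda_k,\Lambda'_k)$, $\xi\in H_{k-1}$ and $\xi'\in H'_{k-1}$,*
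$$\langle\eta\cdot\iota\xi,\iota\xi'\rangle=\langle(S_k\eta)\cdot\xi,\xi'\rangle.$$

*Proof.* The map $E_k$ satisfies
$$E_k\big(\Delta_k(g)\,f\,\Delta_k(h)\big)=g\,E_k(f)\,h,\qquad\operatorname{Tr}_{\nu^{k-1}}\circ E_k=\operatorname{Tr}_{\nu^k}\ \text{ on }\operatorname{End}(\Delta_kx).\tag{10}$$
The first identity is naturality of $\rho$. By decomposing $x$, it reduces the second to the case of a simple object $x=v$. The algebra $\operatorname{End}(\Delta_kv)$ is spanned by the elements $\sigma_1\sigma_2^*$ in (3), and on these both sides equal $\nu^k_w\langle\sigma_1,\sigma_2\rangle$.

Now put $f=(W^{\Lambda'}_{m_{k-1}})^*\,\eta_{m_k}W^\Lambda_{m_{k-1}}$. By (10),
$$\langle\eta\cdot\iota\xi,\iota\xi'\rangle=\operatorname{Tr}_{\nu^k}\big(\Delta_k(\xi')^*f\,\Delta_k(\xi)\big)=\operatorname{Tr}_{\nu^{k-1}}\big(\xi'^*E_k(f)\,\xi\big)=\langle(S_k\eta)\cdot\xi,\xi'\rangle.\qquad∎$$

**Proposition 3.** *The formula*
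$$\langle T\xi,\xi'\rangle=\langle\eta^k\cdot\xi,\xi'\rangle\qquad(k\ge0,\ \xi\in H_k,\ \xi'\in H'_k)\tag{11}$$
*defines a linear isometric bijection $\eta\mapsto T=:\mathcal{PB}(\eta)$ from 2-cells $\Lambda\Rightarrow\Lambda'$ onto bounded $A$–$B$ intertwiners $H\to H'$. It preserves adjoints and sends the sequence of identities to the identity.*

*Proof.* Let $\eta$ be a 2-cell. By Lemma 2, the right sides of (11) fit together into one sesquilinear form $\beta$ on $H_\infty\times H'_\infty$. By Lemma 1, $\beta$ has norm $\sup_k\|\eta^k\|$ and satisfies
$$\beta(a\cdot\xi\cdot b,\ \xi')=\beta(\xi,\ a^*\cdot\xi'\cdot b^*)\qquad(a\in A_\infty,\ b\in B_\infty).$$
The Riesz theorem gives a unique bounded $T$ satisfying (11), and $\|T\|=\|\eta\|$. It intertwines the actions of $A_\infty$ and $B_\infty$, hence those of $A$ and $B$.

Conversely, let $T$ be a bounded intertwiner. The subspace $H'_k$ is invariant under the $*$-algebras $A_k$ and $B_k$, so $p'_k$ commutes with their actions. Thus $p'_kT|_{H_k}$ is a bimodule map. By Lemma 1 it is given by a unique $\eta^k$, and $\|\eta^k\|\le\|T\|$. Then (11) holds, and Lemmas 2 and 1 give $S_k\eta^k=\eta^{k-1}$.

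The claims about adjoints and identities are immediate from (11). ∎

Formula (11) says that $\eta^l\cdot\xi=p'_lT\xi$ for $\xi\in H_l$. In particular,
$$\|\eta^l\cdot\xi-T\xi\|_2\to0\qquad(\xi\in H_\infty).\tag{12}$$

### Step 3. Composition of 1-cells

Let $\Lambda:\Gamma\to\Delta$ and $\Omega:\Delta\to\Sigma$. Write $H,K,F$ for the bimodules of $\Lambda,\Omega,\Omega\Lambda$, and let $c$ be the upper constant in (2) for $\Omega$.

Vectors of $H_\infty$ are bounded by (8). For $\xi,\xi'\in H_\infty$ and $b,b'\in B_\infty$, we have $\langle\xi b,\xi'b'\rangle=\tau(b'^*\xi'^*\xi b)$. Hence $L_{\xi'}^*L_\xi=\xi'^*\xi$ and $\|L_\xi\|=\|\xi\|$.

For any bounded $\xi\in H$, the element $h=(L_\xi^*L_\xi)^{1/2}\in B$ has $\|h\|=\|L_\xi\|$ and $\|h\|_2=\|L_\xi1\|_2=\|\xi\|_2$. By (5), $\|\xi\otimes\zeta\|_2=\|h\cdot\zeta\|_2$. Using (9) for $K$ in the second inequality, we get
$$\|\xi\otimes\zeta\|_2\le\|L_\xi\|\,\|\zeta\|_2\quad(\zeta\in K),\qquad\|\xi\otimes\zeta\|_2\le\sqrt c\,\|\xi\|_2\,\|\zeta\|\quad(\zeta\in K_\infty).\tag{13}$$
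Approximating first $\zeta$ and then $\xi$ shows that tensors from $H_\infty\times K_\infty$ span a dense subspace of $H\otimes_BK$.

Define
$$U(\xi\otimes\zeta)=\Omega_k(\xi)\,\zeta\in F_k\qquad(\xi\in H_k,\ \zeta\in K_k).\tag{14}$$
This is independent of the level. Indeed, for $\xi\in H_{k-1}$ and $\zeta\in K_{k-1}$, naturality of $W^\Omega$ gives
$$\Omega_k(\iota\xi)\,\iota\zeta=\Omega_k(W^\Lambda)\,\Omega_k\Delta_k(\xi)\,W^\Omega\,\Sigma_k(\zeta)=W^{\Omega\Lambda}\,\Sigma_k\big(\Omega_{k-1}(\xi)\zeta\big)=\iota\big(\Omega_{k-1}(\xi)\zeta\big).$$
The map $U$ is well defined and isometric, because
$$\langle\Omega_k(\xi)\zeta,\Omega_k(\xi')\zeta'\rangle=\operatorname{Tr}_{\pi^k}\big(\zeta'^*\,\Omega_k(\xi'^*\xi)\,\zeta\big)=\langle\xi\otimes\zeta,\xi'\otimes\zeta'\rangle.$$
The vectors (14) span $F_k$: choosing $s_i\in H_k$ with $\sum s_is_i^*=1$, every $f\in F_k$ equals $\sum U\big(s_i\otimes\Omega_k(s_i^*)f\big)$. Formula (14) respects the left and right actions at each level. So $U$ extends to a unitary $A$–$C$ intertwiner
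$$U:H\otimes_BK\to F.$$

These unitaries are coherent. For a third 1-cell $\Xi$, the two ways of multiplying level-$k$ vectors $\xi\otimes\zeta\otimes\omega$ give
$$\Xi_k\big(\Omega_k(\xi)\zeta\big)\,\omega\qquad\text{and}\qquad\Xi_k\Omega_k(\xi)\,\big(\Xi_k(\zeta)\,\omega\big).$$
These are equal, and such triple tensors span a dense subspace by the density and spanning statements above.

An identity 1-cell has $H_k=A_k$, so it is sent to $L^2(A)$. If $\Lambda$ or $\Omega$ is an identity, then (14) is the module action, that is, the unitor.

### Step 4. Composition of 2-cells

**Lemma 4.** *Let $T:H\to H'$ be a bounded intertwiner. Suppose that $z^l\in\operatorname{Nat}(\Lambda_l,\Lambda'_l)$ satisfy $z^l\cdot\xi\to T\xi$ in $H'$ for all $\xi\in H_\infty$. Then $[z^l]$ exists and equals the 2-cell $\mathcal{PB}^{-1}(T)$.*

*Proof.* Let $\eta=\mathcal{PB}^{-1}(T)$. For $\xi\in H_k$ and $\xi'\in H'_k$, Lemma 2 gives
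$$\langle(S_{k+1}\cdots S_lz^l)\cdot\xi,\xi'\rangle=\langle z^l\cdot\xi,\xi'\rangle\longrightarrow\langle T\xi,\xi'\rangle=\langle\eta^k\cdot\xi,\xi'\rangle.$$
By Lemma 1 and finite dimensionality, $S_{k+1}\cdots S_lz^l\to\eta^k$. ∎

*Vertical composition.* Let $T=\mathcal{PB}(\eta)$ and $T'=\mathcal{PB}(\theta)$. For $\xi\in H_\infty$ and large $l$,
$$(\theta^l\eta^l)\cdot\xi=p''_l\,T'p'_l\,T\xi\longrightarrow T'T\xi.$$
By Lemma 4, $\theta\circ\eta$ exists and
$$\mathcal{PB}(\theta\circ\eta)=\mathcal{PB}(\theta)\,\mathcal{PB}(\eta).\tag{15}$$

*Horizontal composition.* Let $T=\mathcal{PB}(\eta)$, $R=\mathcal{PB}(\kappa)$ and $z^l=\Omega'_l(\eta^l)\kappa^l_{\Lambda_l}$. Let $U'$ be the unitary (14) for $\Lambda',\Omega'$. Fix $\xi\in H_\infty$ and $\zeta\in K_\infty$. For large $l$, naturality gives $\kappa^l_{\Lambda_lm_l}\Omega_l(\xi)=\Omega'_l(\xi)\kappa^l_{n_l}$, so
$$z^l\cdot U(\xi\otimes\zeta)=U'\big((\eta^l\cdot\xi)\otimes(\kappa^l\cdot\zeta)\big).$$
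The vector $T\xi$ is bounded, since $L_{T\xi}=TL_\xi$. We may therefore write
$$(\eta^l\cdot\xi)\otimes(\kappa^l\cdot\zeta)-T\xi\otimes R\zeta=(\eta^l\cdot\xi)\otimes(\kappa^l\cdot\zeta-R\zeta)+(1\otimes R)\big((\eta^l\cdot\xi-T\xi)\otimes\zeta\big).$$
By (13), the norm of this vector is at most
$$\|\eta\|\,\|\xi\|\,\|\kappa^l\cdot\zeta-R\zeta\|_2+\sqrt c\,\|R\|\,\|\zeta\|\,\|\eta^l\cdot\xi-T\xi\|_2,$$
which tends to $0$ by (12). The vectors $U(\xi\otimes\zeta)$ span $F_\infty$. So Lemma 4 shows that $\kappa\boxtimes\eta$ exists and
$$\mathcal{PB}(\kappa\boxtimes\eta)=U'\,\big(\mathcal{PB}(\eta)\otimes\mathcal{PB}(\kappa)\big)\,U^*.\tag{16}$$

### Conclusion

By Proposition 3 and (15), $\mathcal{PB}$ identifies the 2-cell spaces with intertwiner spaces, preserving the linear structure, norm, adjoints, identities and vertical composition. Hence the hom-categories of $\mathbf{UC}^{\rm tr}$ are W\*-categories, and $\mathcal{PB}$ is normal and fully faithful on them.

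By (16), the operation $\boxtimes$ is fusion of intertwiners, conjugated by the unitaries $U$. It is therefore bilinear and separately normal, preserves identities and adjoints, and satisfies the interchange law. It is associative and unital by the coherence of $U$ and the naturality of the associator and unitors of $\mathbf{vNAlg}$. Thus $\mathbf{UC}^{\rm tr}$ is a W\* 2-category.

Equation (16) also says that the coherent unitaries $U$ are natural. So $(\mathcal{PB},U)$ is a W\* 2-functor. We used neither the lower bound in (2) nor the bi-faithfulness of the $\Lambda_k$. This proves the theorem. ∎

## 4. Two remarks

**The functor is that of [DGGJ].** The definitions agree on 0-cells and 1-cells. On 2-cells, the operator of [DGGJ, Proposition 5.6(b)] is characterized by having compression $\eta^k$ at every level $k$, which is (11).

**The weaker hypothesis admits more 1-cells.** Take the Bratteli diagram whose level-$k$ vertices are the sets $\{1\},\dots,\{k\},\{k+1,k+2,\dots\}$, with edges given by containment. The probability measures $\mu(n)=2^{-n}$ and $\nu(n)=3\cdot4^{-n}$ on the positive integers make this diagram into two 0-cells. The identity functors with $W=1$, from the first to the second, satisfy the upper bound in (2) with $c=3/2$. They satisfy no lower bound, because the ratio of the weights at the last vertex of level $k$ is $2^{-k}$.
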